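\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{The Berezin--Li--Yau inequality and optimal domains for the Robin Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Berezin--Li--Yau inequality, with its semiclassical constant, holds for the Robin Laplacian on every bounded Lipschitz open set in $\R^d$ as soon as the Robin parameter $h$ and the energy $\Lambda$ satisfy $h\geq\beta_c\sqrt\Lambda$. The threshold $\beta_c\in(0,+\infty)$ depends only on $d$, and below it the inequality fails for some domains.

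We then maximise the Riesz mean of the Robin eigenvalues among all domains of unit volume, with $h=\beta\sqrt\Lambda$ and $\Lambda\to+\infty$. The same threshold separates two behaviours. For $\beta>\beta_c$, almost optimal domains converge to a ball. For $\beta<\beta_c$, the area of their boundary grows at least like $\sqrt\Lambda$.
\end{abstract}

\paragraph{MSC classification (2020):} 35P15, 35P20, 49Q10.

\tableofcontents

\section{Introduction.}

Let $\Omega\subset\R^d$, $d\geq2$, be a domain. In this paper the word means a non-empty bounded open set with Lipschitz boundary, which need not be connected. For $h>0$, let $\lambda_{1,h}(\Omega)\leq\lambda_{2,h}(\Omega)\leq\dots$ be the eigenvalues of
\[
-\Delta u=\lambda u\ \text{ in }\Omega\,,\qquad \partial_\nu u+hu=0\ \text{ on }\partial\Omega\,,
\]
with $\nu$ the exterior unit normal. They are the minimax values of the form
\[
Q(u)=\int_\Omega|\nabla u|^2+h\int_{\partial\Omega}|u|^2\,dS\,,\qquad u\in H^1(\Omega)\,,
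\]
and they increase with $h$ from the Neumann to the Dirichlet eigenvalues.

In their study of Courant-sharp Robin eigenvalues, Gittins and Helffer \cite{GH} use this monotonicity to place the Robin counting function between the Dirichlet one and the Neumann one. They point out that this leaves the relation between the index $k$ and the parameter $h$ unexploited, and that dilations, which change $h$, are a serious obstacle at finite $h$. On a general domain the upper bound is the more costly of the two, because the Neumann counting function is not controlled by the volume.

The Dirichlet spectrum is controlled by the volume. Define the Riesz mean
\[
T_h(\Lambda,\Omega)=\sum_{j\geq1}\big(\Lambda-\lambda_{j,h}(\Omega)\big)_+\,,
\]
and let $\omega_d$ be the volume of the ball of radius one. Berezin \cite{Ber}, and in an equivalent form Li and Yau \cite{LY}, proved that for $h=+\infty$
\begin{equation}\label{BLY}
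T_h(\Lambda,\Omega)\leq L\,\Lambda^{1+d/2}\,|\Omega|\,,\qquad L=\frac{2\,\omega_d}{(d+2)(2\pi)^d}\,.
\end{equation}
By Weyl's law, $L$ cannot be lowered. Freitas and Kennedy \cite{FK} asked which form bounds of this kind take for the Robin problem, and treated rectangles and their unions. Our main question is the following.

\smallskip
{\it For which $h$ and $\Lambda$ does \eqref{BLY} hold on every domain, with the same constant?}
\smallskip

A restriction is needed. Antunes, Freitas and Kennedy \cite{AFK} observed that on $k$ equal balls of fixed total volume, $\lambda_{k,h}$ is only of order $hk^{1/d}$. Moreover, for fixed $h$ and $\Omega$, the second term in the asymptotics of $T_h$ is the positive Neumann term \cite{FG,FL1}. The scale-invariant parameter is $\beta=h/\sqrt\Lambda$. The closest earlier work is due to Baur and Larson \cite{BL1,BL2}. They study semiclassical inequalities and shape optimisation at fixed $\beta$ in the class of cuboids, where the variables separate. We remove all assumptions on the shape.

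\begin{thm}\label{thm1}
There exists $\beta_c=\beta_c(d)\in(0,+\infty)$ such that, for $h,\Lambda>0$, inequality \eqref{BLY} holds for every domain $\Omega\subset\R^d$ if and only if
\[
h\geq\beta_c\sqrt\Lambda\,.
\]
\end{thm}

The convergence of the Robin spectrum to the Dirichlet spectrum is not uniform in $\Omega$, as finely perforated domains show. So the theorem does not follow from the case $h=+\infty$ by continuity. In terms of $k$ and $h$, it has the following consequence.

\begin{cor}\label{cor1}
Let $\Lambda_k=4\pi^2\big(k/(\omega_d|\Omega|)\big)^{2/d}$. For every domain $\Omega$, every $h>0$ and every $k\geq1$,
\[
\lambda_{k,h}(\Omega)\geq\frac1k\sum_{j=1}^k\lambda_{j,h}(\Omega)\geq\frac{d}{d+2}\,\min\Big\{\Lambda_k\,,\ \frac{h\sqrt{\Lambda_k}}{\beta_c}\Big\}\,.
\]
\end{cor}

In the plane, for example, the Li--Yau bound $\sum_{j\leq k}\lambda_{j,h}(\Omega)\geq2\pi k^2/|\Omega|$ holds without any loss for all $k\leq h^2|\Omega|/(4\pi\beta_c^2)$. By the example of $k$ equal balls, a restriction of this order cannot be avoided.

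\medskip
We next ask which domains have the most eigenvalues, in the sense of $T_h$. Let $B$ be a ball of unit volume and set
\[
M_\beta(\Lambda)=\sup\big\{T_{\beta\sqrt\Lambda}(\Lambda,\Omega):|\Omega|=1\big\}\,.
\]
For the Dirichlet problem in the class of convex sets, convergence of the maximisers to a ball is due to Larson and to Frank and Larson \cite{La,FL2}. For the Robin problem among cuboids, a transition in the behaviour of the maximisers was found in \cite{BL1}. We show that among all domains there is a transition exactly at $\beta_c$.

\begin{thm}\label{thm2}
Let $\beta>0$, let $\Lambda_n\to+\infty$, let $\Omega_n$ be domains of unit volume, and write $T_n=T_{\beta\sqrt{\Lambda_n}}(\Lambda_n,\Omega_n)$.
\begin{enumerate}
\item[(i)] Suppose that $\beta>\beta_c$. There exists $\sigma=\sigma(d,\beta)>0$ such that, as $\Lambda\to+\infty$,
\[
M_\beta(\Lambda)=L\Lambda^{1+d/2}-\sigma\Per(B)\,\Lambda^{(d+1)/2}+o\big(\Lambda^{(d+1)/2}\big)\,.
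\]
If $T_n=M_\beta(\Lambda_n)-o\big(\Lambda_n^{(d+1)/2}\big)$, then, after translations, $|\Omega_n\triangle B|\to0$.
\item[(ii)] Suppose that $\beta<\beta_c$. Then $M_\beta(\Lambda)/(L\Lambda^{1+d/2})$ tends to a finite limit greater than $1$. If $T_n/M_\beta(\Lambda_n)\to1$, then $\liminf\Per(\Omega_n)/\sqrt{\Lambda_n}>0$.
\end{enumerate}
\end{thm}

The classical proof of \eqref{BLY} extends the eigenfunctions by zero and takes their Fourier transforms. For the Robin problem the extensions jump across $\partial\Omega$, and a boundary term appears. In Sections~\ref{s2} and~\ref{s3}, we bound this term by $C/\beta$ times a capacity of $\partial\Omega$. We then show that the non-negative terms which are usually discarded dominate the same capacity. For the Dirichlet problem, the idea of gaining something from the discarded terms appears in \cite{Mel,KVW,FLP}.

In Section~\ref{s4}, we show how to cut and glue domains with a controlled effect on the Riesz mean. In Section~\ref{s5}, we combine this with the blow-up method of Fonseca and M\"uller \cite{FoM} to prove Theorem~\ref{thm2}.

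We do not compute $\beta_c$. An explicit lower bound is given in \eqref{lowerbc}, and it yields $\beta_c(2)>0.54$. We also leave open the case $\beta=\beta_c$ of Theorem~\ref{thm2}, and the question of whether $\sigma$ equals the boundary coefficient of a smooth domain found in \cite{FG}.

\section{Formulas and a priori bounds for the Robin eigenfunctions.}\label{s2}

In this section, $C$ denotes constants which depend only on $d$ and on a positive lower bound for $\beta$.

\subsection{Scaling and notation.}

Since $\lambda_{k,h}(\Omega)=t^2\lambda_{k,h/t}(t\Omega)$, we have
\begin{equation}\label{scaling}
T_h(\Lambda,\Omega)=\Lambda\,T_\beta\big(1,\sqrt\Lambda\,\Omega\big)\,,\qquad\beta=h/\sqrt\Lambda\,.
\end{equation}
We therefore take $\Lambda=1$ and call the Robin parameter $\beta$. Let $H$ be the operator associated with $Q$. Let $u_1,\dots,u_N$ be real orthonormal eigenfunctions corresponding to all the eigenvalues $\lambda_j<1$ (possibly $N=0$). We extend them by zero and write $U=(u_1,\dots,u_N)$. The symbol $|\cdot|$ denotes the Euclidean norm of vectors and matrices, and $\|\cdot\|$ is the $L^2$ norm. We define the deficit and its density by
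\[
\cD_\beta(\Omega)=L|\Omega|-T_\beta(1,\Omega)=\int e_\Omega\,,\qquad e_\Omega=L\mathbf 1_\Omega-\sum_{j=1}^N(1-\lambda_j)u_j^2\,.
\]

We recall the variational principle for $T_\beta$. Let $(v_z)$ be a finite or continuous family in $H^1(\Omega)$ such that $\int\|v_z\|_{H^1}^2\,dz<+\infty$ and $\int|v_z\rangle\langle v_z|\,dz\leq1$ on $L^2(\Omega)$. Expanding in the eigenbasis gives
\begin{equation}\label{var}
T_\beta(1,\Omega)\geq\int\big(\|v_z\|^2-Q(v_z)\big)\,dz\,,
\end{equation}
with equality for the family $u_1,\dots,u_N$. In particular $\beta\mapsto\cD_\beta(\Omega)$ is concave, continuous and non-decreasing on $(0,+\infty)$.

If $\chi$ is real, bounded and Lipschitz, testing the equation for $u_j$ with $\chi^2u_j$ gives the localisation formula
\begin{equation}\label{IMS}
\sum_j\big(\|\chi u_j\|^2-Q(\chi u_j)\big)=L\int_\Omega\chi^2-\int\chi^2e_\Omega-\int_\Omega|\nabla\chi|^2|U|^2\,.
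\end{equation}

\subsection{A Robin capacity and a pointwise bound.}

We define
\begin{equation}\label{cap}
\cC_\beta(\Omega)=\min_{\eta\in H^1(\Omega)}\Big(Q(\eta)+\int_\Omega(1-\eta)^2\Big)\,.
\end{equation}
This number is positive and non-decreasing in $\beta$. The minimiser is $w=(H+1)^{-1}1$. As $Q$ is a Dirichlet form, $(H+1)^{-1}$ preserves positivity and $0\leq w\leq1$. Testing the equation for $w$ with $w$ and with $1$, we obtain
\begin{equation}\label{flux}
\cC_\beta(\Omega)=|\Omega|-\int_\Omega w=\beta\int_{\partial\Omega}w\,dS\,.
\end{equation}

The next lemma combines domain-independent heat kernel bounds, as in \cite{Da}, with the comparison between eigenfunctions and a landscape function, as in \cite{FM}.

\begin{lem}\label{lempoint}
We have $|U|\leq Cw\leq C$ in $\Omega$, and hence also almost everywhere on $\partial\Omega$.
\end{lem}

\begin{proof}
For real $u\in H^1(\Omega)$, the Sobolev inequality in $BV(\R^d)$ applied to $u^2\mathbf 1_\Omega$ gives
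\[
\|u\|^2_{L^{2d/(d-1)}}\leq C\Big(\int_\Omega|\nabla u^2|+\int_{\partial\Omega}u^2\,dS\Big)\leq C\big(Q(u)+\|u\|^2\big)\,.
\]
For a symmetric Markov semigroup and $n>2$, a Sobolev inequality with exponent $2n/(n-2)$ implies the bound $Ct^{-n/4}$ from $L^2$ to $L^\infty$, with a constant depending only on $n$ and the Sobolev constant \cite[Theorem~2.4.2]{Dav}. With $n=2d$, we get $\|e^{-(H+1)}\|_{L^2\to L^\infty}\leq C$.

Let $u=\sum_ja_ju_j$ with $a\in\R^N$, $|a|=1$. Then $(H+1)u=e^{-(H+1)}f$ with $\|f\|\leq2e^2$. Hence $|(H+1)u|\leq C$, and positivity of the resolvent gives $|u|\leq Cw$. We conclude by taking the supremum over $a$.
\end{proof}

\subsection{A lower bound in Fourier variables.}

We use the unitary Fourier transform and write $a(D)$ for the multiplier with symbol $a$. Set
\[
a(\xi)=\min\big\{(|\xi|^2-1)_+\,,1\big\}\,,\qquad b(\xi)=(1-|\xi|^2)_+\,,
\]
so that $L=(2\pi)^{-d}\int b$. Fix a smooth radial function $\theta$ such that
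\[
\min\{|\xi|^2,2\}\leq\theta(\xi)\leq|\xi|^2\,,\qquad\theta(\xi)=3\ \text{ for }|\xi|\geq2\,.
\]
Then $\theta-1\geq a-b$. Let $K$ be the real, vector-valued convolution kernel of the multiplier $i\xi\,\theta(\xi)/|\xi|^2$. This is a smooth symbol of order $-1$, so a dyadic decomposition gives
\begin{equation}\label{K}
\int(1+|x|)\,|K(x)|\,dx<+\infty\,.
\end{equation}

\begin{lem}\label{lemFourier}
Let $v\in H^1(\Omega)$ be real and bounded. Extend it by zero and put $X=K*v$. Then $X$ is continuous on $\R^d$ and
\[
\int_\Omega|\nabla v|^2-\|v\|^2\geq\big\langle v,(a-b)(D)v\big\rangle+\int_\Omega|\nabla v-X|^2+2\int_{\partial\Omega}v\,X\cdot\nu\,dS\,.
\]
\end{lem}

\begin{proof}
Continuity follows from \eqref{K}. By Plancherel's theorem, $X\in H^1(\R^d)$, $-\operatorname{div}X=\theta(D)v$ and $\|X\|^2\leq\langle v,\theta(D)v\rangle$. We insert
\[
\int_\Omega\nabla v\cdot X=\langle v,\theta(D)v\rangle+\int_{\partial\Omega}v\,X\cdot\nu\,dS
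\]
into the integral over $\Omega$ of $|\nabla v|^2=|\nabla v-X|^2+2\nabla v\cdot X-|X|^2$, and use $\theta-1\geq a-b$.
\end{proof}

A first consequence is valid for all $\beta>0$. It will be used in Section~\ref{s5}.

\begin{lem}\label{lemcrude}
For every bounded Lipschitz function $\chi\geq0$ on $\R^d$,
\[
\int\chi^2e_\Omega\geq-C\int_{\partial\Omega}\chi^2\,dS-C\|\nabla\chi\|_\infty^2\big(|\Omega|+\Per(\Omega)\big)\,.
\]
In particular, $\cD_\beta(\Omega)\geq-C\Per(\Omega)$.
\end{lem}

\begin{proof}
Put $v_j=\chi u_j$ and $X=(K*v_j)_j$. Bessel's inequality gives $\sum_j|\hat v_j(\xi)|^2\leq(2\pi)^{-d}\int_\Omega\chi^2$. By Lemma~\ref{lemFourier},
\begin{align*}
\sum_j\big(\|v_j\|^2-Q(v_j)\big)&\leq L\int_\Omega\chi^2+\int_{\partial\Omega}\big(2|\chi U||X|-\beta|\chi U|^2\big)\,dS\\
&\leq L\int_\Omega\chi^2+\frac1\beta\int_{\partial\Omega}|X|^2\,dS\,.
\end{align*}
By Lemma~\ref{lempoint} and \eqref{K}, $|X|\leq|K|*|\chi U|\leq C(\chi+\|\nabla\chi\|_\infty)$. The claim follows from \eqref{IMS} and Lemma~\ref{lempoint}.
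\end{proof}

\section{Analysis for a large Robin parameter.}\label{s3}

In Subsections~\ref{ss31} and~\ref{ss32} we assume $\beta\geq1$, so that all constants depend only on $d$.

\subsection{Berezin's argument revisited.}\label{ss31}

On $L^2(\R^d)$, let $P$ be multiplication by $\mathbf 1_\Omega$ and let $\gamma$ be the orthogonal projection onto the span of the $u_j$. Then $P-\gamma$ is also an orthogonal projection. With $X=(K*u_j)_j$, we introduce
\begin{align*}
A_1&=\big\|a(D)^{1/2}\gamma\big\|_\HS^2+\big\|(P-\gamma)\,b(D)^{1/2}\big\|_\HS^2\,,\\
A_2&=\int_\Omega|\nabla U-X|^2+\beta\int_{\partial\Omega}|U|^2\,dS\,,
\end{align*}
where $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. Since $\|Pb(D)^{1/2}\|_\HS^2=L|\Omega|$, we have
\[
A_1=L|\Omega|+\sum_j\big\langle u_j,(a-b)(D)u_j\big\rangle\,.
\]
By Lemma~\ref{lempoint} and \eqref{K}, $|X|\leq C$. Summing Lemma~\ref{lemFourier} over $j$ therefore gives $\cD_\beta(\Omega)\geq A_1+A_2-C\int_{\partial\Omega}|U|\,dS$. We now use $|U|\leq Cw$ and \eqref{flux}, and obtain
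\begin{equation}\label{step1}
\cD_\beta(\Omega)\geq A_1+A_2-\frac C\beta\,\cC_\beta(\Omega)\,.
\end{equation}
It remains to bound the capacity by $A_1+A_2$.

\subsection{The set where the eigenfunctions are small.}\label{ss32}

\begin{lem}\label{lemHankel}
We have $\displaystyle\int\min\{|\zeta|^3,1\}\,\big|\widehat{\mathbf 1_\Omega}(\zeta)\big|^2\,d\zeta\leq CA_1$.
\end{lem}

\begin{proof}
Write $P=\gamma+(P-\gamma)$. Since $0\leq a,b\leq1$,
\[
\big\|a(D)^{1/2}P\,b(D)^{1/2}\big\|_\HS\leq\big\|a(D)^{1/2}\gamma\big\|_\HS+\big\|(P-\gamma)b(D)^{1/2}\big\|_\HS\leq\sqrt{2A_1}\,.
\]
In Fourier variables, the square of the left-hand side equals
\[
(2\pi)^{-d}\int W(\zeta)\,\big|\widehat{\mathbf 1_\Omega}(\zeta)\big|^2\,d\zeta\,,\qquad W(\zeta)=\int a(\xi+\zeta)\,b(\xi)\,d\xi\,.
\]
Let $\zeta\neq0$ and $r=\min\{|\zeta|,1\}$. The set of $\xi$ such that
\[
1-\tfrac r4\leq|\xi|\leq1-\tfrac r8\,,\qquad\xi\cdot\zeta\geq\tfrac12|\xi||\zeta|
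\]
has measure at least $r/C$. On this set $b(\xi)\geq r/8$. Also $|\xi+\zeta|\geq|\xi|+|\zeta|/2\geq1+r/4$, so $a(\xi+\zeta)\geq r/2$. Hence $W(\zeta)\geq r^3/C$.
\end{proof}

\begin{lem}\label{lemZ}
There exists $s=s(d)>0$ such that $Z=\{x\in\Omega:|U(x)|<s\}$ satisfies $|Z|\leq CA_1$.
\end{lem}

\begin{proof}
Fix two real, even Schwartz functions $\varphi$ and $f$ as follows. The symbol of convolution with $\varphi$ equals $1$ on $\{|\xi|^2\leq2\}$. The function $\hat f$ is supported in $\{|\xi|\leq1/2\}$, and $f(0)=1$. Then $\int\varphi f=(\varphi*f)(0)=1$. We write $\varphi_x=\varphi(\cdot-x)$ and $f_x=f(\cdot-x)$, and set
\[
g(x)=\langle\varphi_x,Pf_x\rangle=\big(\mathbf 1_\Omega*(\varphi f)\big)(x)\,.
\]
We claim that the square of the $L^2(\R^d)$ norm of each of the functions
\[
r_1=|g-\mathbf 1_\Omega|\,,\qquad r_2=|\varphi*U-U|\,,\qquad r_3(x)=\|(P-\gamma)f_x\|
\]
is at most $CA_1$.
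\begin{itemize}
\item The function $\varphi f$ is even and has integral $1$. So the symbol of convolution with it is $1+O(\min\{|\zeta|^2,1\})$, and the bound for $r_1$ follows from Lemma~\ref{lemHankel}.
\item We have $a=1$ wherever the symbol of convolution with $\varphi$ differs from $1$. Hence $\|r_2\|^2\leq C\|a(D)^{1/2}\gamma\|_\HS^2$.
\item Finally, $\|r_3\|^2=(2\pi)^d\|(P-\gamma)\hat f(D)\|_\HS^2$, and $|\hat f|^2\leq Cb$.
\end{itemize}

By the Cauchy--Schwarz and Bessel inequalities, $|\langle\varphi_x,\gamma f_x\rangle|\leq|\varphi*U(x)|\,\|f\|$. Splitting $P=\gamma+(P-\gamma)$ in the definition of $g$, we get for $x\in\Omega$
\[
1\leq r_1(x)+|g(x)|\leq r_1(x)+\|f\|\big(|U(x)|+r_2(x)\big)+\|\varphi\|\,r_3(x)\,.
\]
Take $s=1/(2\|f\|)$. Then $r_1+\|f\|r_2+\|\varphi\|r_3\geq1/2$ on $Z$, and Chebyshev's inequality completes the proof.
\end{proof}

\begin{prop}\label{proplarge}
There exist $\beta_1\geq1$ and $c_1>0$, depending only on $d$, such that $\cD_\beta(\Omega)\geq c_1\cC_\beta(\Omega)$ for all $\beta\geq\beta_1$ and all domains $\Omega$.
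\end{prop}

\begin{proof}
We use $\eta=\min\{1,|U|/s\}$ as a test function in \eqref{cap}. It equals $1$ on $\Omega\setminus Z$, so
\[
\cC_\beta(\Omega)\leq\frac1{s^2}\int_Z|\nabla U|^2+\frac\beta{s^2}\int_{\partial\Omega}|U|^2\,dS+|Z|\,.
\]
Moreover $\int_Z|\nabla U|^2\leq2A_2+2\|X\|_\infty^2|Z|$. By Lemma~\ref{lemZ}, we obtain $\cC_\beta(\Omega)\leq C(A_1+A_2)$. Inequality \eqref{step1} now gives
\[
\cD_\beta(\Omega)\geq\Big(\frac1C-\frac C\beta\Big)\cC_\beta(\Omega)\,,
\]
and we take $\beta_1=\max\{1,2C^2\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}.}

Let $I$ be the set of $\beta>0$ such that $\cD_\beta(\Omega)\geq0$ for every domain. It contains $\beta_1$. By monotonicity and continuity in $\beta$, it is a half-line which is closed in $(0,+\infty)$.

On a ball of radius $(d+1)\beta$, the constant test function gives $\lambda_1\leq d/(d+1)$, and hence $T_\beta\geq1/(d+1)$. So every $\beta\in I$ satisfies $L\omega_d(d+1)^d\beta^d\geq1/(d+1)$. Therefore $I=[\beta_c,+\infty)$, with
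\begin{equation}\label{lowerbc}
\beta_c\geq\big((d+1)^{d+1}L\,\omega_d\big)^{-1/d}>0\,.
\end{equation}
By \eqref{scaling}, this proves the theorem.\qed

\medskip
The remainder term of Proposition~\ref{proplarge} persists down to the threshold.

\begin{prop}\label{propremainder}
For every $\beta>\beta_c$ there exists $c=c(d,\beta)>0$ such that $\cD_\beta(\Omega)\geq c\,\cC_\beta(\Omega)$ for all domains $\Omega$.
\end{prop}

\begin{proof}
We may assume that $\beta_c<\beta<\beta_1$. By concavity, and since $\cD_{\beta_c}\geq0$ and $\cC_{\beta_1}\geq\cC_\beta$,
\[
\cD_\beta(\Omega)\geq\frac{\beta-\beta_c}{\beta_1-\beta_c}\,\cD_{\beta_1}(\Omega)\geq c_1\frac{\beta-\beta_c}{\beta_1-\beta_c}\,\cC_\beta(\Omega)\,.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{cor1}.}

Put $h'=\beta_c\sqrt{\Lambda_k}$. We have $L\Lambda_k^{d/2}|\Omega|=2k/(d+2)$. If $h\geq h'$, Theorem~\ref{thm1} gives
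\[
\sum_{j=1}^k\lambda_{j,h}(\Omega)\geq k\Lambda_k-T_h(\Lambda_k,\Omega)\geq\frac d{d+2}\,k\Lambda_k\,.
\]
If $h<h'$, the form with parameter $h$ is at least $h/h'$ times the form with parameter $h'$. So $\lambda_{j,h}\geq(h/h')\lambda_{j,h'}$ for all $j$, and we apply the first case.\qed

\begin{rem}
The condition $h\geq\beta_c\sqrt\Lambda$ is inherited by all energies below $\Lambda$. Integrating \eqref{BLY} over these energies gives the semiclassical bound for Riesz means of every order greater than one. By monotonicity, all these bounds also hold for a bounded variable coefficient $h(x)\geq\beta_c\sqrt\Lambda$.
\end{rem}

\section{A general gluing argument.}\label{s4}

In this section, and in Section~\ref{s5} up to the last proof, we fix $\beta>\beta_c$ and write $\cD=\cD_\beta$. Constants $C$ depend only on $d$ and $\beta$. We set $\fm(0)=0$ and
\[
\fm(V)=\inf\{\cD(\Omega):|\Omega|=V\}\geq0\qquad(V>0)\,.
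\]

\subsection{Preliminary discussion.}

Cutting a domain need not produce a Lipschitz set, so we work with sets of finite perimeter, for which we refer to \cite{Mag}. If $F$ is such a set, with reduced boundary $\partial^*F$, and $v$ is Lipschitz on $\R^d$, we write
\[
Q_F(v)=\int_F|\nabla v|^2+\beta\int_{\partial^*F}|v|^2\,dS\,.
\]

\begin{lem}\label{lemapprox}
Let $F$ be a bounded set of finite perimeter with $|F|>0$. There exist smooth domains $F_l$, contained in a fixed ball, such that $|F_l|=|F|$, $|F_l\triangle F|\to0$, and $\int_{\partial F_l}g\,dS\to\int_{\partial^*F}g\,dS$ for every continuous $g$.

If $v_1,\dots,v_N$ are Lipschitz and their Gram matrix in $L^2(F)$ is at most the identity, then
\[
\limsup_{l\to+\infty}\cD(F_l)\leq L|F|-\sum_j\big(\|v_j\|_{L^2(F)}^2-Q_F(v_j)\big)\,.
\]
\end{lem}

\begin{proof}
The first statement is the standard approximation by smooth sets \cite[Theorem~13.8]{Mag}, followed by dilations with ratio tending to $1$. The Gram matrices in $L^2(F_l)$ converge to that in $L^2(F)$. So for every $\varepsilon\in(0,1)$ and all large $l$, the functions $(1-\varepsilon)v_j$ are admissible in \eqref{var} on $F_l$. We let $l\to+\infty$ and then $\varepsilon\to0$.
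\end{proof}

\subsection{Reduction to domains with controlled perimeter.}

The perimeter is not bounded by the deficit, since the boundary can be very large in places where the eigenfunctions are small. We remove such places by truncating along a level set. Truncations of this kind are familiar in free discontinuity problems, see \cite{BFNT}.

\begin{lem}\label{lemcut}
For every domain $\Omega$ and every $t\in(0,1/4)$, there exists a smooth domain $\Omega'$ such that
\[
|\Omega\triangle\Omega'|\leq C\cD(\Omega)\,,\qquad\Per(\Omega')\leq\frac Ct\,\cD(\Omega)\,,\qquad\cD(\Omega')\leq(1+Ct)\,\cD(\Omega)\,.
\]
\end{lem}

\begin{proof}
By Proposition~\ref{propremainder}, $\cD(\Omega)>0$. Restrictions of smooth functions on $\R^d$ are dense in $H^1(\Omega)$. Hence Lemma~\ref{lemapprox} allows us to replace $\Omega$ by a smooth domain, changing it by a set of measure at most $\cD(\Omega)$ and multiplying the deficit by at most $1+t$. We may thus assume that $\Omega$ is smooth. Then $U$ and $w$ are smooth on $\overline\Omega$ and have smooth extensions to $\R^d$.

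Let $\cC=\cC_\beta(\Omega)\leq C\cD(\Omega)$. By \eqref{cap}, $|\Omega\cap\{w\leq1/2\}|\leq4\cC$ and $\int_\Omega|\nabla w|^2\leq\cC$. So the integral of $|\nabla w|$ over $\Omega\cap\{w\leq1/2\}$ is at most $2\cC$. By the coarea formula, there exists $\tau\in(t,2t)$ such that
\[
S\big(\Omega\cap\{w=\tau\}\big)\leq2\cC/t\,,
\]
where $S$ is the $(d-1)$-dimensional Hausdorff measure. By \eqref{flux}, we also have $S(\partial\Omega\cap\{w\geq\tau\})\leq\cC/(\beta t)$. Therefore $F=\Omega\cap\{w>\tau\}$ satisfies $|\Omega\setminus F|\leq4\cC$ and $\Per(F)\leq C\cC/t$. If $F$ is empty, a sufficiently small ball can be taken for $\Omega'$.

Otherwise we apply Lemma~\ref{lemapprox} to $F$ and the functions $u_j$. By Lemma~\ref{lempoint}, $|U|\leq Ct$ on $\Omega\setminus F$. Hence
\begin{align*}
L|F|-\sum_j\big(\|u_j\|_{L^2(F)}^2-Q_F(u_j)\big)&\leq\cD(\Omega)+\int_{\Omega\setminus F}|U|^2+\beta\int_{\Omega\cap\{w=\tau\}}|U|^2\,dS\\
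&\leq\cD(\Omega)+Ct\,\cC\,.
\end{align*}
We take $\Omega'=F_l$ with $l$ large.
\end{proof}

\subsection{Gluing pieces of several domains.}

\begin{lem}\label{lemglue}
Let $F$ be a bounded set of finite perimeter and let $\Omega_1,\dots,\Omega_q$, $q\geq0$, be smooth domains. Let $\alpha_1,\dots,\alpha_q:\R^d\to[0,\pi/2]$ be Lipschitz functions with pairwise disjoint supports, and put $\alpha=\sum_i\alpha_i$. Suppose that $F$ coincides with $\Omega_i$ in a neighbourhood of $\supp\alpha_i$ for each $i$. Then
\[
\fm(|F|)\leq\sum_{i=1}^q\int\sin^2(\alpha_i)\,e_{\Omega_i}+C\int_{\partial^*F}\cos^2(\alpha)\,dS+C\int_F|\nabla\alpha|^2\,.
\]
\end{lem}

\begin{proof}
We may assume that $|F|>0$. Put $\chi_i=\sin\alpha_i$ and $\chi_0=\cos\alpha$, so that $\sum_{i=0}^q\chi_i^2=1$. Let $u_{ij}$ be the eigenfunctions of $\Omega_i$ with eigenvalue less than $1$, this time extended smoothly to $\R^d$. On the domains $F_l$ of Lemma~\ref{lemapprox}, we consider the family
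\[
\chi_iu_{ij}\quad(1\leq i\leq q)\,,\qquad(2\pi)^{-d/2}\chi_0\,e^{i\xi\cdot x}\quad(|\xi|<1)\,.
\]
For fixed $i$, the Gram matrix of the $u_{ij}$ in $L^2(F_l\cap\supp\alpha_i)$ converges to a matrix which is at most the identity. Hence, for $f\in L^2(F_l)$,
\[
\sum_j|\langle\chi_iu_{ij},f\rangle|^2\leq(1+o(1))\|\chi_if\|^2\,,
\]
uniformly in $f$. By Plancherel's theorem, the plane waves contribute at most $\|\chi_0f\|^2$ to the corresponding integral. After multiplication by a factor tending to $1$, the whole family is thus admissible in \eqref{var}.

As $l\to+\infty$, the contribution of the $\chi_iu_{ij}$ to the right-hand side of \eqref{var} converges to the expression \eqref{IMS} for $\Omega_i$ and $\chi_i$. Since $|\nabla(\chi_0e^{i\xi\cdot x})|^2=|\nabla\chi_0|^2+|\xi|^2\chi_0^2$, the contribution of the plane waves converges to
\[
L\int_F\chi_0^2-\frac{\omega_d}{(2\pi)^d}\,Q_F(\chi_0)\,.
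\]
The terms containing $L$ add up to $L|F|$. We conclude by Lemma~\ref{lempoint} and $\fm(|F|)\leq\cD(F_l)$.
\end{proof}

\section{Analysis as $\Lambda\to+\infty$.}\label{s5}

\subsection{Main statement.}

Let $p=\Per(B)$, so that the isoperimetric inequality reads $\Per(F)\geq p|F|^{(d-1)/d}$. We define
\[
\sigma_-=\liminf_{V\to+\infty}\frac{\fm(V)}{p\,V^{(d-1)/d}}\,,\qquad\sigma_+=\limsup_{V\to+\infty}\frac{\fm(V)}{p\,V^{(d-1)/d}}\,.
\]
Lemma~\ref{lemglue}, with $q=0$ and $F$ a ball, gives $\sigma_+<+\infty$. Lemma~\ref{lemcut} with $t=1/8$ and the isoperimetric inequality give $|\Omega|\leq C\cD(\Omega)^{d/(d-1)}+C\cD(\Omega)$. Hence $\sigma_->0$.

\begin{prop}\label{propliminf}
Let $R_n\to+\infty$ and let $\Omega_n$ be smooth domains such that $|\Omega_n|/R_n^d\to1$ and $\Per(\Omega_n)+\cD(\Omega_n)=O(R_n^{d-1})$. Suppose that $E_n=R_n^{-1}\Omega_n$ converges locally in measure to a set $E$. Then
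\[
\liminf_{n\to+\infty}\frac{\cD(\Omega_n)}{R_n^{d-1}}\geq\sigma_+\Per(E)+\sigma_-\,p\,(1-|E|)^{(d-1)/d}\,.
\]
\end{prop}

We prove this in the next four subsections. We may assume that the lower limit is a limit, and we pass to subsequences freely. Note that $|E|\leq1$ and $\Per(E)<+\infty$.

\subsection{The limit of the deficit densities.}

Let $\mu_n$ be the surface measure of $\partial E_n$. The total masses are bounded, so we may assume that $\mu_n$ converges vaguely to a finite measure $\mu$. For $\phi\in C^1(\R^d)$, bounded and with bounded gradient, we define
\[
\fe_n(\phi)=R_n^{1-d}\int\phi(x/R_n)\,e_{\Omega_n}(x)\,dx\,.
\]
Thus $\fe_n(1)=\cD(\Omega_n)/R_n^{d-1}$ is bounded. If $\phi\geq0$, we apply Lemma~\ref{lemcrude} to $\chi(x)=(\phi(x/R_n)+R_n^{-1/2})^{1/2}$ and get
\[
\fe_n(\phi)\geq-C\int\phi\,d\mu_n-C'\big(1+\|\nabla\phi\|_\infty^2\big)R_n^{-1/2}\,.
\]
Here and below $C'$ may depend on the sequence, but not on $n$ or $\phi$. For general $\phi$, we apply this to $\|\phi\|_\infty\pm\phi$ and obtain
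\[
|\fe_n(\phi)|\leq C'\|\phi\|_\infty+C'\big(1+\|\nabla\phi\|_\infty^2\big)R_n^{-1/2}\,.
\]
Hence, along a subsequence, $\fe_n(\phi)\to\int\phi\,d\fe$ for all $\phi\in C_c^1(\R^d)$, where $\fe$ is a finite signed measure.

Let $J$ be an open cube with $\mu(\partial J)=0$. Let $\alpha\in C_c^\infty(J)$ take its values in $[0,\pi/2]$. Suppose that a set $F$ contains a congruent copy of the cube $R_nJ$ in which it coincides with the corresponding copy of $\Omega_n$. If we use the corresponding copy of $\alpha(\cdot/R_n)$ in Lemma~\ref{lemglue}, the open cube contributes at most $R_n^{d-1}\kappa_n(\alpha)$ to the right-hand side, where
\[
\kappa_n(\alpha)=\fe_n(\sin^2\alpha)+C\int_J\cos^2(\alpha)\,d\mu_n+\frac C{R_n}\int|\nabla\alpha|^2\,.
\]
Letting first $n\to+\infty$ and then $\alpha$ increase to $\frac\pi2\mathbf 1_J$, we have
\begin{equation}\label{kappa}
\lim_\alpha\lim_n\kappa_n(\alpha)=\fe(J)\,.
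\end{equation}

\subsection{Analysis in an arbitrary cube.}

\begin{lem}\label{lempos}
The measure $\fe$ is non-negative.
\end{lem}

\begin{proof}
Let $J$ and $\alpha$ be as above, and let $\ell$ be the side of $J$. By successive reflections in the faces, we extend $\Omega_n\cap R_nJ$ to a set $F$ in a block of $k^d$ cubes. By symmetry, the faces shared by two cubes carry none of the perimeter of $F$. The outer faces have total area $2d(kR_n\ell)^{d-1}$. Lemma~\ref{lemglue} gives
\[
0\leq\fm(|F|)\leq k^dR_n^{d-1}\kappa_n(\alpha)+C(kR_n\ell)^{d-1}\,.
\]
Letting $k\to+\infty$, we get $\kappa_n(\alpha)\geq0$. So $\fe(J)\geq0$ by \eqref{kappa}.

Choose a translate of the dyadic grid all of whose hyperplanes are null for $\mu+|\fe|$. Up to a null set, every open set is a disjoint union of cubes of this grid. Hence $\fe$ is non-negative on open sets, and so on all Borel sets.
\end{proof}

\subsection{Analysis at the boundary.}

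\begin{lem}\label{lembdry}
We have $\fe(\R^d)\geq\sigma_+\Per(E)$.
\end{lem}

\begin{proof}
Let $x\in\partial^*E$ and let $\Pi_x$ be the tangent half-space of $E$ at $x$. Fix an open cube centred at $x$ with two faces parallel to $\partial\Pi_x$. Let $J_\ell$ be the concentric, parallel cube of side $\ell$, and set
\[
\delta(\ell)=S\big(\partial J_\ell\cap(E\triangle\Pi_x)\big)\,,\qquad\delta_n(\ell)=S\big(\partial J_\ell\cap(E_n\triangle\Pi_x)\big)\,.
\]
For almost every $\ell$, the set $\partial J_\ell$ is null for $\mu$ and for all the $\mu_n$. By Fubini's theorem, we also have $\delta_n(\ell)\to\delta(\ell)$ for almost every $\ell$, along a subsequence. We claim that for all these $\ell$
\begin{equation}\label{patch}
\sigma_+\ell^{d-1}\leq\fe(J_\ell)+C\delta(\ell)\,.
\end{equation}

The idea is to cover the surface of a very large polytope with copies of $\Omega_n\cap R_nJ_\ell$. Fix $n$, a function $\alpha$ as above for $J=J_\ell$, and a convex polytope $G$ of unit volume. In the following construction $\rho\to+\infty$, and the error terms may depend on $n$, $\ell$, $\alpha$ and $G$.

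On each face of $\rho G$, take a grid of $(d-1)$-dimensional cubes of side $R_n\ell$. Discard those within a sufficiently large fixed distance of the boundary of the face. The remaining ones are the middle sections of
\[
q=(1+o(1))\,\frac{\rho^{d-1}\Per(G)}{(R_n\ell)^{d-1}}
\]
disjoint open $d$-dimensional cubes. In each of these cubes $\rho G$ coincides with a half-space. The part of $\partial(\rho G)$ outside their closures has area $O(\rho^{d-2})$.

Map $R_nJ_\ell$ onto each cube by an isometry which sends $R_n\Pi_x$ to the half-space. Let $F$ be equal to the image of $\Omega_n$ in each cube, and to $\rho G$ elsewhere. The perimeter of $F$ on the faces of the cubes is at most $qR_n^{d-1}\delta_n(\ell)$, and $|F|=\rho^d+O(\rho^{d-1})$.

Given a large $V$, we take $\rho=V^{1/d}-O(1)$ such that $|F|\leq V$. We add a distant ball carrying the missing volume. This volume is $O(\rho^{d-1})$, so the ball has perimeter $o(\rho^{d-1})$. Lemma~\ref{lemglue} gives
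\[
\fm(V)\leq qR_n^{d-1}\big(\kappa_n(\alpha)+C\delta_n(\ell)\big)+o(\rho^{d-1})\,.
\]
Since this holds for every large $V$, we obtain
\[
\sigma_+\,p\leq\Per(G)\,\ell^{1-d}\big(\kappa_n(\alpha)+C\delta_n(\ell)\big)\,.
\]
We now use \eqref{kappa} and let $\Per(G)$ decrease to $p$. This proves \eqref{patch}.

By De Giorgi's blow-up theorem \cite[Theorem~15.5]{Mag}, as $\ell\to0$,
\[
|J_\ell\cap(E\triangle\Pi_x)|=o(\ell^d)\,,\qquad S(\partial^*E\cap J_\ell)=(1+o(1))\,\ell^{d-1}\,,
\]
and the ball of centre $x$ and radius $\sqrt d\,\ell$ carries perimeter $O(\ell^{d-1})$. By Fubini's theorem, there is a sequence of sides $\ell\to0$ for which \eqref{patch} holds and $\delta(\ell)=o(\ell^{d-1})$.

Let $f$ be the density of the absolutely continuous part of $\fe$ with respect to the surface measure on $\partial^*E$. Almost every $x\in\partial^*E$ is a Lebesgue point of $f$ at which the singular part of $\fe$ has relative density zero. At such a point, the estimates above give $\fe(J_\ell)/\ell^{d-1}\to f(x)$. So \eqref{patch} yields $f\geq\sigma_+$ almost everywhere. By Lemma~\ref{lempos}, the singular part is non-negative, and the result follows.
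\end{proof}

\subsection{Analysis at infinity.}

Let $B_r$ be the open ball of centre $0$ and radius $r$. For almost every $r$, and along a subsequence, $S(E_n\cap\partial B_r)$ tends to $\varepsilon(r)=S(E\cap\partial B_r)$. Since $\int_0^\infty\varepsilon(r)\,dr=|E|\leq1$, we can choose such radii $r\to+\infty$ with $\varepsilon(r)\to0$.

Let $\alpha:\R^d\to[0,\pi/2]$ be smooth, equal to $0$ on $B_{r+1}$ and to $\pi/2$ outside $B_{r+2}$. We apply Lemma~\ref{lemglue} with $q=1$ to $F_n=\Omega_n\setminus R_n\overline{B_r}$ and $\alpha(\cdot/R_n)$. This gives
\[
\frac{\fm(|F_n|)}{R_n^{d-1}}\leq\fe_n(1)-\fe_n(\cos^2\alpha)+C\,S(E_n\cap\partial B_r)+C\mu_n\big(\overline{B_{r+2}}\setminus B_r\big)+o(1)\,.
\]
We have $|F_n|/R_n^d\to1-|E\cap B_r|$. If this limit is positive we use the definition of $\sigma_-$, and otherwise we use $\fm\geq0$. In both cases,
\begin{align*}
\lim_{n\to+\infty}\frac{\cD(\Omega_n)}{R_n^{d-1}}\geq{}&\int\cos^2(\alpha)\,d\fe+\sigma_-\,p\,\big(1-|E\cap B_r|\big)^{(d-1)/d}\\
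&-C\varepsilon(r)-C\mu\big(\R^d\setminus B_r\big)\,.
\end{align*}
Letting $r\to+\infty$ and applying Lemma~\ref{lembdry}, we obtain Proposition~\ref{propliminf}.\qed

\subsection{Proof of Theorem \ref{thm2}.}

\paragraph{The case $\beta>\beta_c$.}
Let $\Omega_n$ be any sequence of domains such that
\begin{equation}\label{minseq}
|\Omega_n|=R_n^d\to+\infty\,,\qquad\cD(\Omega_n)/R_n^{d-1}\to\sigma_-\,p\,.
\end{equation}
Such sequences exist by the definition of $\sigma_-$. By Lemma~\ref{lemcut} with $t=1/8$, the sets $E_n=R_n^{-1}\Omega_n$ are within $O(1/R_n)$ in measure of sets $E_n'$ of bounded perimeter. Summing the Sobolev inequality over the cubes $J$ of the unit grid gives
\[
|E_n'|\leq C\,\sup_J|E_n'\cap J|^{1/d}\,\big(\Per(E_n')+|E_n'|\big)\,.
\]
So some unit cube contains a part of $E_n'$ whose volume is bounded below. After translations and along a subsequence, compactness in $BV$ shows that $E_n$ converges locally in measure to a set $E$ of volume $v\in(0,1]$.

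For each $t\in(0,1/4)$, the domains $\Omega_n'$ of Lemma~\ref{lemcut} satisfy the assumptions of Proposition~\ref{propliminf}, with the same limit $E$. Applying that proposition and letting $t\to0$, we obtain
\[
\sigma_-\,p\geq\sigma_+\Per(E)+\sigma_-\,p\,(1-v)^{(d-1)/d}\geq\sigma_-\,p\,\big(v^{(d-1)/d}+(1-v)^{(d-1)/d}\big)\,.
\]
Since $\sigma_->0$ and $v>0$, strict concavity forces $v=1$. It follows that $\sigma_+=\sigma_-$ and $\Per(E)=p$. By the equality case of the isoperimetric inequality, $E$ is a ball. As $|E_n|=|E|$, we have $|E_n\triangle E|\to0$. This argument applies to every subsequence, so the whole sequence converges to $B$ after translations.

Put $\sigma=\sigma_+=\sigma_-$. By \eqref{scaling},
\[
M_\beta(\Lambda)=L\Lambda^{1+d/2}-\Lambda\,\fm\big(\Lambda^{d/2}\big)\,,
\]
which gives the expansion in (i). If a sequence satisfies the assumption in (i), its dilates by $R_n=\sqrt{\Lambda_n}$ satisfy \eqref{minseq}. Hence it converges to $B$ after translations.

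\paragraph{The case $\beta<\beta_c$.}
Let $r(\beta)$ be the supremum of $T_\beta(1,\Omega)/(L|\Omega|)$ over all domains. By the definition of $\beta_c$, we have $r(\beta)>1$. By Lemma~\ref{lempoint}, $T_\beta(1,\Omega)\leq\int|U|^2\leq C|\Omega|$, so $r(\beta)$ is finite.

Given a domain $\Omega_0$ and a large $V$, take $\lfloor V/|\Omega_0|\rfloor$ separated copies of $\Omega_0$, and put the remaining volume, if any, in a separate ball. Together with \eqref{scaling}, this shows that $M_\beta(\Lambda)/(L\Lambda^{1+d/2})\to r(\beta)$.

Finally, suppose that $T_n/M_\beta(\Lambda_n)\to1$. By Lemma~\ref{lemcrude},
\[
\big(r(\beta)-1+o(1)\big)L\Lambda_n^{d/2}=-\cD_\beta\big(\sqrt{\Lambda_n}\,\Omega_n\big)\leq C\Lambda_n^{(d-1)/2}\Per(\Omega_n)\,.
\]
This proves (ii).\qed

\end{document}
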